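# Descent and excision for motivic spectra beyond Milnor squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elmanto, Hoyois, Iwasa and Kelly proved that the ∞-category $\mathbf{SH}$ of motivic spectra satisfies Milnor excision. We prove that it satisfies effective descent along every cdarc cover of a scheme of finite valuative dimension, and that rational motives satisfy effective descent along every arc cover of such a scheme. Both statements fail in infinite dimension. This answers a question of Khan. With no dimension hypothesis, we determine exactly which separated morphisms are universally excisive for $\mathbf{SH}$ along a closed subscheme, and we prove formal gluing for $\mathbf{SH}$.

## 1. Introduction

Schemes are quasi-compact and quasi-separated, except possibly for open complements of closed subschemes. Limits of schemes are cofiltered, with affine transition maps. We write $\mathbf{DM}_{\mathbb Q}=\mathrm{Mod}_{H\mathbb Q}(\mathbf{SH})$ for rational motives, and $(-)^\omega$ for compact objects.

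Let $f\colon Y\to X$ have Čech nerve $Y_\bullet$. A presheaf $F$ satisfies *universal descent* along $f$ if
$$F(T)\to \operatorname{Tot}F(T\times_XY_\bullet)$$
is an equivalence for every $X$-scheme $T$. For a subscheme $S\subset X$, we say that $F$ is *excisive for $(f,S)$* if $F(X)\to F(Y)\times_{F(Y_S)}F(S)$ is an equivalence.

Recall that $f$ is a *cdarc cover* if it is surjective on $V$-points for all henselian valuation rings $V$ of rank $\le1$ [EHIK1]. It is an *arc cover* if every point of $X$ with values in a valuation ring of rank $\le 1$ lifts after a faithfully flat extension of such rings [BM]. Arc covers include v-covers, and hence all faithfully flat morphisms.

### Previous results

* $\mathbf{SH}$ satisfies cdh descent (Cisinski [Ci], Hoyois [Ho2]). It is excisive for Milnor squares; this is the main theorem of [EHIK2].
* For finitary cdh sheaves, cdarc descent implies Milnor excision. The converse is proved in [EHIK1, Theorem A], following Bhatt–Mathew [BM], under a truncatedness hypothesis on the values. This covers motivic cohomology with suitable torsion coefficients. It does not cover $KH$, the motivic sphere, or the category $\mathbf{SH}$.
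* Torsion étale cohomology satisfies arc descent and formal gluing [BM].
* Geometric étale motives satisfy Milnor excision and h-descent on finite-dimensional schemes, and arc descent is expected (Ruimy–Tubach [RT]). Étale motives satisfy non-effective pro-étale descent under a boundedness hypothesis [RTW].
* Khan [Kh] proves h-descent for $\mathbf{DM}_{\mathbb Q}$. He proves arc hyperdescent for rational motivic cohomology in weights $\le1$, and conditionally in other weights. He asks whether $\mathbf{DM}_{\mathbb Q}$ satisfies v-descent or arc descent.

### New results

A *test ring* is a field or a complete valuation ring of rank one. A morphism $Y\to S$ is *pro-split* if $Y$ is a limit of $S$-schemes that have sections. We call $Y\to X$ a *weak cdarc cover* if its base change to every test ring over $X$ is pro-split. Examples are:

* all cdarc covers, and all limits of cdh covers;
* $\operatorname{Spec}A^\wedge_t\sqcup\operatorname{Spec}A[1/t]\to\operatorname{Spec}A$, for any ring $A$ and $t\in A$.

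**Theorem A (descent).** *Let $X$ have finite valuative dimension, for example $X$ noetherian of finite Krull dimension. Let $f\colon Y\to X$ be a morphism.*

1. *If $f$ is a weak cdarc cover, then $\mathbf{SH}$ and $\mathbf{SH}^\omega$ satisfy universal descent along $f$.*
2. *If $f$ is an arc cover, then $\mathbf{DM}_{\mathbb Q}$ and $\mathbf{DM}_{\mathbb Q}^\omega$ satisfy universal descent along $f$.*

There is no dimension or finite type condition on $Y$ or on the base change $T$. In particular, rational motivic cohomology of every weight satisfies descent along arc covers of such $X$, unconditionally.

The next two theorems have no dimension hypothesis. The first contains the main theorem of [EHIK2] and has a converse.

**Theorem B (excision).** *Let $f\colon Y\to X$ be separated and let $Z\subset X$ be a closed subscheme. The following are equivalent.*

* *(a) $\mathbf{SH}$ is excisive for every base change of $(f,Z)$.*
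* *(b) For every valuation ring $V$ of rank $\le1$, every morphism $\operatorname{Spec}V\to X$ that does not factor through $Z$ lifts uniquely to $Y$.*

**Theorem C (formal gluing).** *Let $A\to B$ be a ring map and $J\subset A$ a finitely generated ideal such that $A/J^n\to B/J^nB$ is bijective for all $n$. Put $U=\operatorname{Spec}A\smallsetminus V(J)$. Then*
$$\mathbf{SH}(A)\xrightarrow{\ \sim\ }\mathbf{SH}(B)\times_{\mathbf{SH}(U_B)}\mathbf{SH}(U).$$

The dimension hypothesis in Theorem A cannot be dropped.

**Theorem D (counterexamples).** *There are morphisms $f_1,f_2$ of affine $\mathbb C$-schemes, each both a cdarc cover and a v-cover, such that:*

1. *$KH$, $\mathbf{SH}$ and $\mathbf{SH}^\omega$ fail descent along $f_1$;*
2. *$\mathbf{DM}_{\mathbb Q}$ fails descent along $f_2$.*

So the answer to Khan's question is yes for covers of schemes of finite valuative dimension, and no in general. Descent always means Čech descent here; we make no claim about hypercovers.

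### Method

We use the theorem of [EHIK2] as an input. The obstacle to Theorem A is that totalizations of unbounded spectra do not commute with filtered colimits. We first show that Milnor excision implies formal gluing (§3). From this we deduce a nilpotence theorem whose exponent depends only on the dimension of $X$ (§4). It makes all the relevant totalizations converge at one uniform rate.

The use of uniformly nilpotent towers follows Mathew [Ma] and Clausen–Mathew [CM]. The decomposition of valuation rings into rank one pieces, and the use of ultraproducts, follow [BM] and [EHIK1]. The first counterexample adapts a topological example of Kahn [Ka].

## 2. Preliminaries

Let $\mathcal C$ be $\mathbf{SH}$ or $\mathbf{DM}_{\mathbb Q}$. We write $M_T$ for the pullback of $M$ to $T$, and $\operatorname{map}$ for mapping spectra. We use the following facts. For (F1)–(F3) see [Ho1, Appendix C] and [EHIK2, §§2–3]. The properties (F1)–(F4) pass formally from $\mathbf{SH}$ to modules.

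* **(F1)** $\mathcal C(T)$ is stable and compactly generated. Pullbacks preserve colimits and compact objects. If $T=\lim T_\alpha$, then $\mathcal C(T)^\omega=\operatorname{colim}\mathcal C(T_\alpha)^\omega$.
* **(F2)** For smooth $g$, the functor $g^*$ has a left adjoint $g_\sharp$ that commutes with base change. For finite locally free $\pi$, the functor $\pi_*$ satisfies base change and the projection formula.
* **(F3)** For a closed immersion $i$ with open complement $j$, the functors $i_*$ and $j_\sharp$ are fully faithful, and $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is a cofiber sequence. In particular $\mathcal C$ is nil-invariant.
* **(F4)** $\mathcal C$ is a cdh sheaf [Ho2, Proposition 6.24] and satisfies Milnor excision [EHIK2, Theorem 1.1].
* **(F5)** If $X$ has valuative dimension $\le d$, then it has Krull dimension $\le d$, and the cdh ∞-topos of finitely presented $X$-schemes has homotopy dimension $\le d$. The henselian valuation rings over $X$ give a conservative family of points [EHIK1, §§2.1, 2.3, 2.4].
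* **(F6)** For $\mathbf{DM}_{\mathbb Q}$, pullback along a finite field extension is conservative [CD, Theorem 14.3.3], and pullback along a universal homeomorphism is an equivalence [EK, Theorem 2.1.1].

**Definition 2.1.** A *theory over $X$* is a cdh sheaf of spectra $F$ on $X$-schemes with two properties.

* It is *finitary*: it sends limits of schemes to colimits.
* It satisfies Milnor excision: if a map $A\to B$ of rings over $X$ sends an ideal $I$ isomorphically onto an ideal of $B$, then $F(A)\simeq F(B)\times_{F(B/I)}F(A/I)$.

Theories are closed under finite limits and colimits. They are excisive for all abstract blowups, finitely presented or not [EHIK1, §2.1]. In particular they are nil-invariant.

**Lemma 2.2.** *Let $T$ be an $X$-scheme. If $G$ is a theory over $T$, then $S\mapsto G(S\times_XT)$ is a theory over $X$. In particular, for $P\in\mathcal C(T)^\omega$ and $M\in\mathcal C(T)$, the presheaf*
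$$S\mapsto\operatorname{map}(P_{S\times_XT},M_{S\times_XT})$$
*is a theory over $X$.*

*Proof.* In the first claim only Milnor excision needs comment. By Zariski descent it suffices to consider the base change of $(A\to B,I)$ to an $A$-algebra $A'$. Put $B'=A'\otimes_AB$. The map $IA'\to IB'$ is surjective. For $a\in I$, multiplication by $a$ on $A'$ factors through $A'\to B'$. So the kernel of $IA'\to IB'$ is killed by $I$, and has square zero. Dividing $A'$ by this kernel gives a Milnor square, and $G$ is nil-invariant.

The second claim now follows from (F1) and (F4). ∎

**Lemma 2.3.** *Let $f\colon Y\to X$. Let $S,S'\subset X$ be complementary subschemes, one open and one closed, with $S$ quasi-compact. Suppose that every theory over $X$ is excisive for $(f,S)$, and that $\mathbf{SH}(S')\to\mathbf{SH}(Y_{S'})$ is an equivalence. Then $\mathbf{SH}$ is excisive for $(f,S)$.*

*Proof.* The functor $\mathbf{SH}(X)\to\mathcal P:=\mathbf{SH}(Y)\times_{\mathbf{SH}(Y_S)}\mathbf{SH}(S)$ preserves colimits. It is fully faithful by Lemma 2.2 and compact generation. So its essential image is closed under extensions.

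By (F2) and (F3), every object of $\mathcal P$ is an extension of two objects, one vanishing over $S$ and one vanishing over $S'$. The objects vanishing over $S'$ form the category $\mathbf{SH}(S)$. Those vanishing over $S$ form $\mathbf{SH}(Y_{S'})\simeq\mathbf{SH}(S')$. Objects of either kind are images of extensions by zero to $X$. ∎

## 3. Formal gluing

**Lemma 3.1.** *Let $t\in A$, and let $F$ be a theory over $A$ that vanishes on $A[1/t]$-schemes. Let $B\to C$ be a map of $A$-algebras that is bijective modulo $t^n$ for all $n$. Then $F(B)\to F(C)$ is an equivalence.*

*Proof.* **Step 1.** *If $R$ is an $A$-algebra and $I\subset R$ is an ideal with $tI=I$, then $F(R)\simeq F(R/I)$.*

Let $I_0\subset I$ be the $t$-power torsion. Since $I=t^nI$ for all $n$, we have $I_0I=0$. Thus $I_0^2=0$ and $F(R)\simeq F(R/I_0)$. The map $R/I_0\to R[1/t]$ sends $I/I_0$ isomorphically onto the ideal $I[1/t]$. Apply Milnor excision and the vanishing of $F$ on $A[1/t]$-algebras.

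**Step 2.** *The map $\pi_*F(B)\to\pi_*F(C)$ is injective.*

Choose a presentation $C=B[x_i]/(g_j)$, possibly infinite, and set
$$R=B[x_i,\ z_{j,n}\ (n\ge0)]\big/(z_{j,0}-g_j,\ z_{j,n}-tz_{j,n+1}).$$
The ideal $I=(z_{j,n})$ satisfies $tI=I$ and $R/I=C$. So $F(R)\simeq F(C)$ by Step 1.

The ring $R$ is a filtered colimit of algebras
$$R_\alpha=B[x_i,z_{j,m}]/(g_j-t^mz_{j,m}).$$
In each of these $m$ is fixed, and $i,j$ range over finite sets chosen so that all variables of the $g_j$ occur. Choose $b_i\in B$ with the same image as $x_i$ in $C/t^m$. Then $g_j(b)\in t^mB$, so $B\to R_\alpha$ has a retraction. Hence each $\pi_*F(B)\to\pi_*F(R_\alpha)$ is injective, and so is their colimit.

**Step 3.** The multiplication $C\otimes_BC\to C$ is bijective modulo each $t^n$. By Step 2 it induces an injection on $\pi_*F$. It has a section, so it induces an isomorphism. Therefore the theory
$$G(S)=\operatorname{cofib}\big(F(S)\to F(S\otimes_BC)\big)$$
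over $B$ satisfies $G(C)=0$. It also vanishes on $B[1/t]$-schemes. Step 2, applied to $G$, gives $G(B)=0$. ∎

**Proposition 3.2.** *In the situation of Theorem C, every theory $F$ over $A$ is excisive for $(\operatorname{Spec}B\to\operatorname{Spec}A,\ U)$.*

*Proof.* Define theories
$$F'(S)=\operatorname{fib}\big(F(S)\to F(S_U)\big),\qquad G(S)=\operatorname{cofib}\big(F'(S)\to F'(S\otimes_AB)\big).$$
We must show that $G(A)=0$. The theory $G$ vanishes on $A/J$-schemes, so $G(A)$ equals the value of $G$ on the blowup of $J$. By Lemma 3.1, $G$ vanishes on every affine $A$-scheme on which $J$ becomes principal. By Zariski descent it vanishes on the blowup. ∎

**Proof of Theorem C.** Combine Proposition 3.2 with Lemma 2.3, taking $S=U$ and $S'=V(J)$. ∎

## 4. A nilpotence theorem

In this section $X$ has valuative dimension $\le d<\infty$. Call a map of theories over $X$ a *ghost* if it is zero on homotopy groups at every test ring over $X$.

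**Lemma 4.1.** *Let $(A\to B\to C)\to(A'\to B'\to C')\to(A''\to B''\to C'')$ be maps of fiber sequences of spectra. If $B\to B'$ and $C'\to C''$ are zero on $\pi_*$, then so is $A\to A''$.*

*Proof.* The image in $\pi_nA'$ of a class in $\pi_nA$ dies in $\pi_nB'$. So it comes from $\pi_{n+1}C'$, and hence dies in $\pi_nA''$. ∎

**Theorem 4.2.** *A composite $F\to G$ of $3(d+1)$ ghosts induces the zero map $\pi_*F(X)\to\pi_*G(X)$. In particular, a theory that vanishes on all test rings over $X$ vanishes on $X$.*

*Proof.* We first show that a composite of three ghosts is zero on homotopy groups at every valuation ring $V$ over $X$. This is clear for fields.

Suppose $V$ has rank one. Let $t$ be a nonzero nonunit and $\widehat V$ the $t$-adic completion. Proposition 3.2 gives a fiber sequence, natural in the theory $F$,
$$F(V)\to F(\widehat V)\times F(V[1/t])\to F(\widehat V[1/t]).$$
The rings in the second and third terms are test rings. By Lemma 4.1, two ghosts suffice for $V$.

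Suppose $V$ has finite rank $r\ge1$, with primes $0=\mathfrak p_0\subset\dots\subset\mathfrak p_r$. For each prime $\mathfrak p$, the map $V\to V_{\mathfrak p}$ sends $\mathfrak p$ isomorphically onto $\mathfrak pV_{\mathfrak p}$. Repeated Milnor excision gives a natural fiber sequence
$$F(V)\to\prod_{i=1}^rF\big((V/\mathfrak p_{i-1})_{\mathfrak p_i}\big)\to\prod_{i=1}^{r-1}F(\kappa(\mathfrak p_i)).$$
The rings in the middle have rank one. By Lemma 4.1, three ghosts suffice, whatever $r$ is.

For general $V$, let $K_0$ be the residue field of $X$ at the image of the generic point. Then $V\cap K_0$ has rank $\le d$. The ring $V$ is the filtered union of the valuation rings $V\cap K'$, with $K'\subset\operatorname{Frac}V$ finitely generated over $K_0$. These are rings over $X$ of finite rank. Since theories are finitary, three ghosts suffice for $V$.

Now restrict to the cdh site of finitely presented $X$-schemes. The stalks of a theory are its values on henselian valuation rings. By (F5), a composite $F'\to F''$ of three ghosts is zero on homotopy sheaves. So $\tau_{\ge n}F'\to\tau_{\ge n}F''$ lifts to $\tau_{\ge n+1}F''$ for every $n$.

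For a composite $F\to G$ of $3(d+1)$ ghosts, the map $\tau_{\ge n}F\to G$ therefore factors through $\tau_{\ge n+d+1}G$. Every class in $\pi_nF(X)$ lifts to $(\tau_{\ge n}F)(X)$. On the other hand $\pi_n\big((\tau_{\ge n+d+1}G)(X)\big)=0$, because the homotopy dimension is $\le d$ [Lu, Lemma 7.2.1.7]. This proves the first claim. For the second, apply it to the identity map. ∎

Call a cosimplicial theory $F^\bullet$ *locally acyclic* if $H^p(\pi_*F^\bullet(V))=0$ for all $p>0$ and all test rings $V$ over $X$. The partial totalizations $\operatorname{Tot}_nF^\bullet$ are finite limits, so they are theories. Put $c=6(d+1)$.

**Proposition 4.3.** *Let $F^\bullet$ be locally acyclic.*

1. *Let $F^{-1}\to F^\bullet$ be a coaugmentation by a theory, inducing $\pi_*F^{-1}(V)\cong H^0(\pi_*F^\bullet(V))$ for all test rings $V$ over $X$. Then $F^{-1}(X)\simeq\operatorname{Tot}F^\bullet(X)$.*
2. *With or without a coaugmentation, the projection to $\operatorname{Tot}_c$ induces an isomorphism*
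$$\pi_*\operatorname{Tot}F^\bullet(X)\ \cong\ \operatorname{im}\big(\pi_*\operatorname{Tot}_{2c}F^\bullet(X)\to\pi_*\operatorname{Tot}_cF^\bullet(X)\big).$$

*Proof.* Let $A^\bullet=F^\bullet(V)$ for a test ring $V$. The Bousfield–Kan spectral sequence collapses, so $\pi_*\operatorname{Tot}A^\bullet=H^0(\pi_*A^\bullet)$. Let $\bar A^\bullet$ be the cofiber of the map to $A^\bullet$ from the constant object $\operatorname{Tot}A^\bullet$. Then $\pi_*\bar A^\bullet$ has no cohomology in any degree. Put
$$D_n=\operatorname{Tot}_n\bar A^\bullet=\operatorname{cofib}(\operatorname{Tot}A^\bullet\to\operatorname{Tot}_nA^\bullet).$$
The finite spectral sequence for $D_{n+1}$ has its $E_2$-page concentrated in column $n+1$. Hence $D_{n+1}\to D_n$ is zero on $\pi_*$.

(1) By the above, the transition maps of the tower of theories $\operatorname{cofib}(F^{-1}\to\operatorname{Tot}_nF^\bullet)$ are ghosts. By Theorem 4.2 its homotopy groups at $X$ are pro-zero. So its limit at $X$ vanishes.

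(2) For $m\ge n$ put $Q_{m,n}=\operatorname{fib}(\operatorname{Tot}_mF^\bullet\to\operatorname{Tot}_nF^\bullet)$. Its value at $V$ is $\operatorname{fib}(D_m\to D_n)$. By Lemma 4.1, the map $Q_{m+2,n+2}\to Q_{m,n}$ is a ghost. By Theorem 4.2,
$$\pi_*Q_{m+c,n+c}(X)\to\pi_*Q_{m,n}(X)\quad\text{is zero.}\tag{4.1}$$

Write $G_n=\pi_*\operatorname{Tot}_nF^\bullet(X)$ and $I_n=\operatorname{im}(G_{n+c}\to G_n)$. The obstruction to lifting $y\in G_{n+c}$ to $G_{m+c}$ lies in $\pi_{*-1}Q_{m+c,n+c}(X)$. By (4.1), the image of $y$ in $G_n$ lifts to $G_m$ for every $m\ge n$. So the tower $(G_n)$ is Mittag-Leffler with stable images $I_n$, and the maps $I_m\to I_n$ are surjective.

Let $m\ge c$, and suppose that $y\in G_{m+c}$ dies in $G_c$. Then $y$ comes from $\pi_*Q_{m+c,c}(X)$. By (4.1) with $n=0$, it dies in $G_m$. So $I_m\to I_c$ is also injective. The Milnor sequence now gives $\pi_*\operatorname{Tot}F^\bullet(X)=\lim I_n=I_c$. ∎

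## 5. Proof of Theorem A

We treat both parts together. Either $\mathcal C=\mathbf{SH}$ and $f$ is a weak cdarc cover, or $\mathcal C=\mathbf{DM}_{\mathbb Q}$ and $f$ is an arc cover.

### The situation over a test ring

Call $S'\to S$ *pure* if $S'=\lim S'_\alpha$, where each $S'_\alpha$ receives an $S$-morphism from a finite locally free $\pi\colon S_\alpha\to S$ for which $\mathbf 1\to\pi_*\mathbf 1$ has a retraction in $\mathcal C(S)$. Pro-split morphisms are pure: take $\pi=\mathrm{id}$.

**Lemma 5.1.** *Let $S'\to S$ be pure. Let $(T_i)$ be a diagram of $S$-schemes, and let $P,M\in\lim_i\mathcal C(T_i)$, with each $P_i$ compact. Then the map of diagrams of graded groups*
$$\pi_*\operatorname{map}(P_i,M_i)\to\pi_*\operatorname{map}\big((P_i)_{T_i\times_SS'},(M_i)_{T_i\times_SS'}\big)$$
*is a filtered colimit of split monomorphisms of diagrams. In particular, $\mathcal C(T)\to\mathcal C(T\times_SS')$ is conservative for every $S$-scheme $T$.*

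*Proof.* By (F1), the map is the colimit of the corresponding maps for the $S'_\alpha$. It suffices to split these after further pullback to $S_\alpha$. By (F2), the mapping spectrum over $T_i\times_SS_\alpha$ is naturally $\operatorname{map}(P_i,M_i\otimes(\pi_*\mathbf 1)_{T_i})$. A retraction $\pi_*\mathbf 1\to\mathbf 1$ gives the splitting. ∎

**Lemma 5.2.** *For every test ring $V$ over $X$, the morphism $Y_V\to\operatorname{Spec}V$ is pure.*

*Proof.* For $\mathbf{SH}$ this holds by definition, so let $\mathcal C=\mathbf{DM}_{\mathbb Q}$. Write $Y_V$ as a limit of finitely presented $V$-schemes, and let $Y'$ be one of them. Let $K=\operatorname{Frac}V$, and let $\bar V$ be the integral closure of $V$ in an algebraic closure $\bar K$.

Since $f$ is an arc cover, $Y'$ has a point in a valuation ring that is faithfully flat over $V$. So it has a point in a finitely generated $V$-subalgebra $R$ of that ring. The algebra $R$ is faithfully flat over $V$, and finitely presented [St, Tag 053E]. An fppf cover of a henselian local ring is refined by a finite flat cover [EGA, 17.16.2 and 18.5.11]. Every finite faithfully flat $V$-algebra maps to $\bar V$. Hence $Y'(\bar V)\ne\emptyset$.

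It follows that $Y'(V')\neq\emptyset$ for some finite $V$-subalgebra $V'\subset\bar V$. Enlarge $V'$ so that it is stable under $\operatorname{Aut}(\bar K/K)$. This group then acts on $V'$ through a finite group $G$. The $V$-module $V'$ is finite and torsion-free, hence free.

The group $G$ is transitive on the geometric fibers of $\pi\colon\operatorname{Spec}V'\to\operatorname{Spec}V$. Indeed, $V$-homomorphisms from $V'$ to an algebraically closed field extend to $\bar V$, where any two are conjugate [Bo, V, §2.3].

Let $(\pi_*\mathbf 1)^G$ be the summand of $\pi_*\mathbf 1$ cut out by the averaging idempotent. We claim that $\mathbf 1\to(\pi_*\mathbf 1)^G$ is an equivalence. By (F2), (F3) and (F6), this can be checked over finite extensions of the residue fields of $\operatorname{Spec}V$, chosen so that all points of the fibers are rational. There $\pi_*\mathbf 1$ is a sum of copies of $\mathbf 1$ indexed by a transitive $G$-set, and the claim is clear. This gives the required retraction. ∎

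**Lemma 5.3.** *For every field $k$ over $X$ there is a field extension $L/k$ such that:*

* *$Y_k(L)\ne\emptyset$ and $\operatorname{Spec}L\to\operatorname{Spec}k$ is pure;*
* *$L$ is a filtered colimit of smooth algebras over $k$ if $\mathcal C=\mathbf{SH}$, and over the perfection $k^{\mathrm{perf}}$ if $\mathcal C=\mathbf{DM}_{\mathbb Q}$.*

*Proof.* Separable field extensions are filtered colimits of smooth algebras. For $\mathbf{DM}_{\mathbb Q}$, take any algebraically closed $L$ with $Y_k(L)\neq\emptyset$, and apply Lemma 5.2 to the arc cover $\operatorname{Spec}L\to\operatorname{Spec}k$.

For $\mathbf{SH}$, write $Y_k=\lim Y'_\alpha$ over a directed set, with $Y'_\alpha$ of finite type over $k$. Since $Y_k$ is pro-split, there are points $y_\alpha\in Y'_\alpha(k)$. Choose an ultrafilter $\mathcal U$ on the index set containing all the sets $\{\alpha\ge\beta\}$, and let $L=k^{\mathcal U}$ be the ultrapower.

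For every $k$-scheme $S$ of finite type we have $S(L)=S(k)^{\mathcal U}$. So the images of the $y_\alpha$ define compatible points of the $Y'_\beta(L)$, and hence a point of $Y_k(L)$. The same formula shows that every finitely generated subalgebra of $L$ has a $k$-point. Thus $\operatorname{Spec}L\to\operatorname{Spec}k$ is pro-split. Finally, $L\otimes_kk'=(k')^{\mathcal U}$ is a field for every finite extension $k'/k$, so $L/k$ is separable. ∎

### Descent

For an $X$-scheme $T$, put $\mathcal D(T)=\operatorname{Tot}\mathcal C(T\times_XY_\bullet)$. Let $\Phi_T\colon\mathcal C(T)\to\mathcal D(T)$ be the comparison functor. Colimits in $\mathcal D(T)$ are computed levelwise, and $\Phi_T$ preserves them. If $T$ admits an $X$-morphism to $Y$, then $T\times_XY_\bullet\to T$ is split, so $\Phi_T$ is an equivalence.

**Step 1: uniform convergence.** Let $P,M\in\mathcal D(T)$, with every component $P^n$ compact. By Lemma 2.2,
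$$F^n(S)=\operatorname{map}\big(P^n_{S\times_XT\times_XY_n},\,M^n_{S\times_XT\times_XY_n}\big)$$
defines a cosimplicial theory over $X$.

Let $V$ be a test ring over $X$. Over $Y_V\times_XT$, both $P$ and $M$ lie in the image of $\Phi$, and the Čech nerve is split. So $F^\bullet(Y_V)$ is a split cosimplicial spectrum. By Lemmas 5.1 and 5.2, the cohomology of $\pi_*F^\bullet(V)$ injects into that of $\pi_*F^\bullet(Y_V)$. Hence $F^\bullet$ is locally acyclic. Proposition 4.3(2) gives
$$\pi_*\operatorname{map}_{\mathcal D(T)}(P,M)\cong\operatorname{im}\big(\pi_*\operatorname{Tot}_{2c}\operatorname{map}(P^\bullet,M^\bullet)\to\pi_*\operatorname{Tot}_c\operatorname{map}(P^\bullet,M^\bullet)\big).\tag{5.1}$$
The constant $c$ depends only on $X$.

**Step 2: full faithfulness.** Suppose that $P=\Phi_TP'$ and $M=\Phi_TM'$, with $P'$ compact. Then $F^\bullet$ is coaugmented by the theory
$$F^{-1}(S)=\operatorname{map}(P'_{S\times_XT},M'_{S\times_XT}).$$
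The argument of Step 1, applied to the augmented diagram, shows that the augmented complex of homotopy groups is exact at every test ring. By Proposition 4.3(1),
$$\operatorname{map}(P',M')\simeq\operatorname{map}(\Phi_TP',\Phi_TM').$$
Compact objects generate and $\Phi_T$ preserves colimits. So $\Phi_T$ is fully faithful.

**Step 3: essential surjectivity.** Call $M\in\mathcal D(T)$ *invisible* if $\operatorname{map}(\Phi_TP,M)=0$ for all $P\in\mathcal C(T)$, or equivalently for all compact $P$. The functor $\Phi_T$ is fully faithful and has a right adjoint, so the cofiber of its counit is invisible. It therefore suffices to show that invisible objects are zero.

Invisibility has three permanence properties.

(i) *It is preserved by pullback along a smooth morphism $g\colon T'\to T$.* Applying (F2) levelwise gives
$$\operatorname{map}(\Phi_{T'}P,M_{T'})\simeq\operatorname{map}(\Phi_Tg_\sharp P,M).$$

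(ii) *If $T'=\lim T_\alpha$ over $T$ and every $M_{T_\alpha}$ is invisible, then $M_{T'}$ is invisible.* A compact object over $T'$ comes from a compact $P$ over some $T_\alpha$. The right side of (5.1) commutes with filtered colimits. So
$$\pi_*\operatorname{map}(\Phi P_{T'},M_{T'})=\operatorname{colim}_{\beta\ge\alpha}\pi_*\operatorname{map}(\Phi P_{T_\beta},M_{T_\beta})=0.$$

(iii) *If $M$ is invisible and vanishes outside a closed subscheme $i\colon T'\to T$, then $M_{T'}$ is invisible.* By (F3), each $M^n$ is the pushforward of its restriction to $T'\times_XY_n$. Hence
$$\operatorname{map}(\Phi_{T'}i^*P,M_{T'})\simeq\operatorname{map}(\Phi_TP,M),$$
and $i^*$ is essentially surjective.

Let $M\in\mathcal D(T)$ be invisible. We prove that $M=0$ by induction on the Krull dimension of $X$, for all $X$, $f$ and $T$ at once. The case $X=\emptyset$ is trivial.

It suffices to show that $M$ vanishes after base change to each local ring of $X$. Indeed, every morphism from the spectrum of a test ring to $X$ factors through the spectrum of a local ring of $X$. The theories of Lemma 2.2 attached to $M^n$ then vanish on test rings. By Theorem 4.2 they vanish on $X$, and so $M^n=0$.

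By (i) and (ii), we may therefore assume that $X$ is local. Let $k$ be its residue field. Every quasi-compact open subset of the punctured spectrum has smaller dimension than $X$. By (i) and the induction hypothesis, $M$ vanishes over each such subset. Thus $M$ vanishes outside the closed fiber $T_k$. By (iii), $M_{T_k}$ is invisible.

Take $L/k$ as in Lemma 5.3. Then $M_{T_L}$ is invisible by (i) and (ii); in the rational case we first pass to $k^{\mathrm{perf}}$ using (F6). Since $Y_k(L)\neq\emptyset$, the functor $\Phi_{T_L}$ is an equivalence. Hence $M_{T_L}=0$. Lemma 5.1, applied levelwise, gives $M_{T_k}=0$. Finally (F3) gives $M=0$.

**Step 4: compact objects.** We now know that $\Phi_T$ is an equivalence. It sends compact objects to levelwise compact objects. Conversely, if $P\in\mathcal D(T)$ is levelwise compact, then (5.1) shows that $\operatorname{map}(P,-)$ preserves filtered colimits. So $\Phi_T$ restricts to an equivalence
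$$\mathcal C(T)^\omega\simeq\operatorname{Tot}\mathcal C(T\times_XY_\bullet)^\omega.$$
This proves Theorem A. ∎

## 6. Proof of Theorem B

Milnor squares satisfy (b), by the argument of [BM, §2.1]. Let $(A\to B,I)$ be a Milnor square, and let $A\to V$ send some $a\in I$ to a nonzero element. This map extends uniquely to $B\to\operatorname{Frac}V$, since $A[1/a]=B[1/a]$. For $b\in B$, all the elements $ab^n$ map into $V$. As $V$ has rank $\le1$, so does $b$. Thus Theorem B contains [EHIK2, Theorem 1.1].

### (b) implies (a)

Condition (b) is stable under base change and under enlarging $Z$. Put $U=X\smallsetminus Z$. By Lemma 2.3, it suffices to prove:

* (α) every theory is excisive for $(f,Z)$;
* (β) $\mathbf{SH}(U)\to\mathbf{SH}(Y_U)$ is an equivalence.

By Zariski descent we may assume that $X$ is affine. We may also assume that $Z=V(t)$ for a single function $t$. For (β) this is again Zariski descent. For (α), since theories are finitary, we first reduce to $Z=V(t_1,\dots,t_r)$. We then induct on $r$, pasting the square for $(f,V(t_1))$ to the base change of the square for $(f,Z)$ to $V(t_1)$.

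Replace a given theory $F$ by $S\mapsto\operatorname{fib}(F(S)\to F(S_Z))$. For (α), we may thus assume that $F$ vanishes on $Z$-schemes, and we must show that $F(X)\simeq F(Y)$.

**Step 1.** *Let $g\colon T'\to T$ be a proper or integral morphism of $X$-schemes that is bijective on field-valued points over $U$. Then $F(T)\simeq F(T')$ and $\mathbf{SH}(T_U)\simeq\mathbf{SH}(T'_U)$.*

Both conclusions pass to limits in $T'$. If $g$ is integral, then $T'$ is the limit of the spectra of the finite subalgebras of $g_*\mathcal O_{T'}$. These satisfy the same hypothesis, because $T'$ surjects onto them. So we may assume that $g$ is proper.

Write $T'=\lim T'_\alpha$ along closed immersions, with $T'_\alpha\to T$ proper and finitely presented [St, Tag 09ZR]. The complements of the diagonals in $(T'_\alpha\times_TT'_\alpha)_U$ are quasi-compact and have empty limit. So they are eventually empty, and then $T'_\alpha$ satisfies the hypothesis. We may thus assume that $g$ is finitely presented.

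Now $T'\sqcup T_Z\to T$ is a cdh cover. Since $F$ vanishes on $Z$-schemes, $F(T)=\operatorname{Tot}F(T'_\bullet)$. Each diagonal $T'\to T'_n$ is a closed immersion that is surjective over $U$. By nil-invariance and excision for abstract blowups, $F$ inverts it. So $F(T'_\bullet)$ is constant, and $F(T)\simeq F(T')$.

Similarly, $g_U$ is a cdh cover whose diagonals are nil-immersions. This gives the claim for $\mathbf{SH}$.

**Step 2.** *The morphism $Y_U\to U$ is a universal homeomorphism, and (β) holds.*

By (b), this morphism is an arc cover and is bijective on field-valued points. Arc covers are universal spectral submersions [BM, §2.2]: after any base change, a subset of the target whose preimage is quasi-compact open is itself open. So $Y_U\to U$ is a universal homeomorphism. It is therefore integral [EGA, 18.12.11], and Step 1 gives (β).

**Step 3: reduction to affine $Y$.** By Temkin's decomposition theorem [Te, Theorem 1.1.3], the separated morphism $f$ factors as $Y\to X_1\to X$, with the first map affine and the second proper. Replace $X_1$ by the schematic image of $Y$.

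By Step 2, the dominant map $Y_U\to(X_1)_U$ is closed, hence surjective. So both maps in the factorization are bijective on field-valued points over $U$. By Step 1, $F(X)\simeq F(X_1)$. The map $Y\to X_1$ again satisfies (b), because $X_1\to X$ is separated. By Zariski descent on $X_1$, we may assume that $X=\operatorname{Spec}A$ and $Y=\operatorname{Spec}B$.

**Step 4: the affine case.** By Step 2, the ring $R=B[1/t]$ is integral over $A[1/t]$. Let $A^+\subset B^+$ be the integral closures of $A$ and $B$ in $R$. Both become $R$ after inverting $t$. By Step 1, $F(A)\simeq F(A^+)$ and $F(B)\simeq F(B^+)$.

We claim that $tB^+\subset A^+$. Suppose that $b\in B^+$ and that $tb$ is not integral over $A$. By the valuative criterion for integrality, there are a map from $R$ to a field and a valuation ring $W$ of that field that contains the image of $A$ but not that of $tb$. We use the same letters for the images.

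Then $e=1/b$ is a nonzero nonunit of $W$, and $e=t\cdot(tb)^{-1}\in tW$. Put
$$\mathfrak p=\bigcap_ne^nW,\qquad V=(W/\mathfrak p)_{\sqrt{eW}}.$$
The valuation ring $V$ has rank one, and $e$ is a nonzero nonunit in it. Since $t$ divides $e$, we have $t\notin\mathfrak p$. So $W_{\mathfrak p}$ contains the image of $A[1/t]$, and by integrality that of $R$.

We obtain a map $R\to\kappa(\mathfrak p)=\operatorname{Frac}V$ extending $A\to V$. Condition (b), applied to $V$ and to $\operatorname{Frac}V$, shows that this map sends $B$ into $V$. It then sends $B^+$ into $V$. Hence $b=1/e\in V$, a contradiction.

So $I=tB^+$ is an ideal of both $A^+$ and $B^+$, and it contains $t$. The theory $F$ vanishes on $A^+/I$ and $B^+/I$. Milnor excision gives $F(A^+)\simeq F(B^+)$. This proves (α).

### (a) implies (b)

Let $x\in X\smallsetminus Z$. By (a), $\mathbf{SH}(k)\simeq\mathbf{SH}(Y_k)$ for every field $k$ over $\kappa(x)$. In particular the fiber $Y_x$ contains a point $y$.

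Take $k=\kappa(y)$. Then $Y_k$ has a section $s$. It is a closed immersion, and $s^*$ is an equivalence. By (F3), $\mathbf{SH}$ vanishes on the open complement of $s$, so that complement is empty. Thus $y$ is the only point of $Y_x$, and $\mathbf{SH}(\kappa(x))\simeq\mathbf{SH}(\kappa(y))$. Taking $\pi_1\operatorname{map}(\mathbf 1,\mathrm{KGL})$ gives $\kappa(x)^\times=\kappa(y)^\times$. This proves (b) for fields.

Now let $V$ have rank one and fraction field $K$. After base change we may assume that $X=\operatorname{Spec}V$ and that $Z$ misses the generic point. Lifts are unique, by separatedness and the case of fields. Suppose there is no lift.

The generic fiber of $Y$ is a single point $\eta$ with residue field $K$. Suppose $\eta$ specialized to another point. The local ring of the reduced closure of $\eta$ at that point would dominate $V$ inside $K$. It would then equal $V$, giving a lift. So $\{\eta\}$ is open and closed in $Y$.

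The characteristic function of $\eta$ defines an idempotent endomorphism of the unit of $\mathbf{SH}(Y)\times_{\mathbf{SH}(Y_Z)}\mathbf{SH}(Z)$, which is zero on $Z$. By (a), it comes from an endomorphism of $\mathbf 1_V$. This endomorphism is $1$ at the generic point. It is $0$ at the closed point, since that point lies in $Z$ or lifts to $Y\smallsetminus\{\eta\}$.

But $KH_0(V)=K_0(V)=\mathbb Z$ for valuation rings [KM]. The image of our endomorphism in this group would have rank both $1$ and $0$, a contradiction. ∎

## 7. Proof of Theorem D

Fix a field $k$. Let $K$ be a finite simplicial complex. In the affine space over $k$ with one coordinate $x_v$ for each vertex $v$, put
$$\Delta^\sigma=\Big\{\sum_v x_v=1,\ \ x_v=0\text{ for }v\notin\sigma\Big\}$$
for each simplex $\sigma$. Let $X(K)$ be the reduced union of the $\Delta^\sigma$, and let $Y(K)$ be their disjoint union. The map $Y(K)\to X(K)$ is a cdh cover. It is functorial for simplicial maps, by linear extension.

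Let $N(K)_n$ be the set of $(n+1)$-tuples of simplices with a common vertex. By the nerve theorem, the simplicial set $N(K)$ is naturally weakly equivalent to $|K|$. The $n$-th term of the Čech nerve of $Y(K)\to X(K)$ is a disjoint union of affine spaces indexed by $N(K)_n$.

Given a tower of simplicial maps $\cdots\to K_1\to K_0$, let
$$f\colon Y=\lim Y(K_r)\to X=\lim X(K_r).$$
A point of $X$ with values in an integral domain has a finite nonempty set of lifts to each $Y(K_r)$. So it lifts to $Y$. Hence $f$ is both a cdarc cover and a v-cover.

For $E\in\mathbf{SH}(k)$ write $E(S)=\operatorname{map}(\mathbf 1_S,E_S)$. By (F1), (F4) and $\mathbb A^1$-invariance, the descent map $E(X)\to\operatorname{Tot}E(Y_\bullet)$ is
$$\operatorname{colim}_rE(k)^{|K_r|}\simeq\operatorname{colim}_r\operatorname{Tot}E(k)^{N(K_r)_\bullet}\longrightarrow\operatorname{Tot}\operatorname{colim}_rE(k)^{N(K_r)_\bullet}.\tag{7.1}$$
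By subdivision and simplicial approximation, every tower of finite CW complexes is realized, up to homotopy, by some tower $(K_r)$.

**(1)** Take $k=\mathbb C$ and an odd prime $p$. Adams [Ad, Theorem 1.7] constructed a mod $p$ Moore space $M$ and a map $\Sigma^{2p-2}M\to M$ inducing an isomorphism on complex K-theory. Let $(K_r)$ realize the resulting tower $\Sigma^{r(2p-2)}M$.

The connectivity of $K_r$ tends to infinity. So $\operatorname{colim}_rH^n(K_r;\pi_*E(\mathbb C))=0$ for $n>0$, and the target of (7.1) is $E(\mathbb C)$. The source is
$$E(\mathbb C)\oplus\big(E(\mathbb C)\otimes\Theta\big),$$
where $\Theta$ is the colimit of the Spanier–Whitehead duals of the spectra $\Sigma^\infty K_r$. The first summand maps to the target by an equivalence. Descent for $E$ would therefore force $E(\mathbb C)\otimes\Theta=0$.

By the choice of the tower, $KU\otimes\Theta\neq0$. There are ring maps $\mathbf 1(\mathbb C)\to KH(\mathbb C)\to KU$. Hence $E(\mathbb C)\otimes\Theta\ne0$ for both $E=\mathbf 1$ and $E=\mathrm{KGL}$. So $KH$ fails descent along $f$. The comparison functors for $\mathbf{SH}$ and $\mathbf{SH}^\omega$ fail to be fully faithful on the unit.

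**(2)** Let $(K_r)$ realize the tower of tori $(S^1)^r$ with the projection maps. Then
$$H^m:=\operatorname{colim}_rH^m(K_r;\mathbb Q)\neq0\quad\text{for all }m\ge0.$$
Let $E\in\mathbf{DM}_{\mathbb Q}(k)$, and write $E(k)\simeq\bigoplus_mA_m[m]$ with $A_m=\pi_mE(k)$. Put $C^\bullet=\operatorname{colim}_r\mathbb Q^{N(K_r)_\bullet}$. This is a cosimplicial vector space with cohomology $H^*$.

We have $E(Y_n)=\bigoplus_m(A_m\otimes C^n)[m]$. This sum is also a product, since its summands lie in distinct degrees, and totalization commutes with products. On the other hand, $(-)^{|K_r|}$ commutes with sums because $K_r$ is finite. So on $\pi_0$ the map (7.1) is the inclusion
$$\bigoplus_{m\ge0}A_m\otimes H^m\longrightarrow\prod_{m\ge0}A_m\otimes H^m.$$
It is not surjective if $A_m\neq0$ for infinitely many $m\ge0$. Taking $k=\mathbb C$ and $E=\bigoplus_{m\ge0}\mathbf 1[m]$ proves (2). ∎

**Remark 7.1.** Part (1) shows that the truncatedness hypothesis in [EHIK1, Theorem A] cannot be removed.

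The motive used in part (2) is not compact, and we do not decide whether $\mathbf{DM}_{\mathbb Q}^\omega$ satisfies arc descent in infinite dimension. If it does, then the same computation with $E=\mathbb Q(w)$ gives $H^{-m}(k,\mathbb Q(w))=0$ for $m\gg0$, for each field $k$ and weight $w$. This is a weak form of the Beilinson–Soulé conjecture.
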